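\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
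\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Leb}{Leb}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[LDP on Lie groups]{Large deviations principle for random walks on connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Cram\'er's theorem on an arbitrary connected Lie group, equipped with any left-invariant Riemannian, sub-Riemannian or word metric. For a generating random walk with all exponential moments and an absolutely continuous convolution power, the rescaled distances between all points of the trajectory satisfy a large deviations principle. The rate function is a classical action plus a geometric term which does not depend on the law of the steps. Without absolute continuity the principle can fail, even for a symmetric finitely supported walk on triangular $3\times3$ matrices.
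\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s.intro}

Cram\'er's theorem gives the exponential cost for a random walk in a vector space to travel with an atypical velocity, and Mogulskii's theorem gives the cost of an atypical trajectory; see \cite{DZ}. On Lie groups such a large deviations principle (LDP) is known for two families at opposite ends of the theory. The first consists of nilpotent groups, treated by Baldi and Caramellino \cite{BC}; see \cite{Tanaka} for a discrete analogue. For Carnot groups, Gordina, Melcher, Mikulincer and Wang \cite{GMMW} expressed the rate function as an action on horizontal paths, and they pointed out how little is known about the dependence of Cram\'er's theorem on the underlying space. The second family consists of reductive groups. There Sert \cite{Sert} proved an LDP for the Cartan projection, which determines distances up to a bounded error \cite{AM}. Related results for countable groups appear in \cite{BMSS,Corso1,Corso2}.

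Between these families lie the solvable groups of exponential growth and their extensions by semisimple groups. Limit theorems for the distance are known in examples such as $\mathrm{Sol}$ \cite{BSW}, but we know of no general LDP. Both of the usual mechanisms are missing. There are no dilations, and two long trajectories cannot always be joined without a macroscopic loss of distance, so upper tail probabilities are not supermultiplicative in any evident way. In this paper we prove the LDP on every connected Lie group under an absolute continuity assumption, and we show that this assumption cannot be removed.

Let $G$ be a connected Lie group, and write $|g|$ for the distance from $e$ to $g$ in an auxiliary left-invariant Riemannian metric. A left-invariant Borel pseudometric $d$ on $G$ is \emph{admissible} if for some $C$
\begin{enumerate}[(D1)]
\item $C^{-1}|g|-C\le d(e,g)\le C|g|+C$ for all $g$;
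\item for all $g,g'$ there is a map $\gamma:[0,1]\to G$ from $g$ to $g'$ with $\big|d(\gamma(s),\gamma(s'))-|s-s'|\,d(g,g')\big|\le C$ for all $s,s'$.
\end{enumerate}
Left-invariant Riemannian and Carnot--Carath\'eodory distances are admissible. So are word metrics of compact symmetric neighborhoods of $e$, and orbit pseudometrics of proper cocompact isometric actions on geodesic spaces.

Let $X_1,X_2,\dots$ be i.i.d.\ with law $\mu$, and put $S_0=e$, $S_n=X_1\cdots X_n$. We assume that
\begin{enumerate}[({A}1)]
\item $\E\,e^{\theta|X_1|}<\infty$ for all $\theta>0$;
\item the support of $\mu$ generates a dense subsemigroup of $G$;
\item some convolution power of $\mu$ is absolutely continuous with respect to Haar measure.
\end{enumerate}
Since $S_n$ itself cannot be rescaled, we rescale the distances along the trajectory. Given a map $\pi$ from $G$ to a vector space $\fa$, set
\[
Z_n\left(\tfrac in\right):=\frac1n\pi(S_i),\qquad
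\rho_n\left(\tfrac in,\tfrac jn\right):=\frac1n d(S_i,S_j),\qquad 0\le i,j\le n,
\]
and interpolate linearly in each variable. Let $AC_0$ be the set of absolutely continuous paths $z:[0,1]\to\fa$ with $z(0)=0$.

\begin{theorem}\label{t.main}
Let $G$ be a connected Lie group and let $d$ be admissible. There are a finite-dimensional normed space $(\fa,\|\cdot\|)$, a Borel map $\pi:G\to\fa$ and a function $\cC:AC_0\times C([0,1]^2)\to[0,\infty]$ such that the following holds for every $\mu$ satisfying {\rm(A1)--(A3)}.
\begin{enumerate}[(i)]
\item The limit $\Lambda(\lambda):=\lim_n\frac1n\log\E\,e^{\langle\lambda,\pi(S_n)\rangle}$ exists and is finite for all $\lambda\in\fa^*$.
\item The pair $(Z_n,\rho_n)$ satisfies the LDP in the uniform topology with the good rate function
\begin{equation}\label{e.rate}
\cI(z,\rho)=\int_0^1\Lambda^*(z'(s))\,ds+\cC(z,\rho),\qquad z\in AC_0,
\end{equation}
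and $\cI=\infty$ elsewhere. Here $\Lambda^*$ is the Legendre transform of $\Lambda$.
\item We have $\cC(z,\rho)=\infty$ unless
\[
\|z(s')-z(s)\|\le\rho(s,s')\le\int_s^{s'}\|z'\|\qquad\text{for all }s<s',
\]
and $\min_\rho\cC(z,\rho)=0$ whenever the integral in \eqref{e.rate} is finite.
\end{enumerate}
In particular, $\frac1nd(e,S_n)$ satisfies the LDP with the good rate function
\[
J(r)=\inf\{\cI(z,\rho):\rho(0,1)=r\}.
\]
\end{theorem}

Thus the law of the steps enters only through one convex function on a finite-dimensional space. If $G$ is \emph{triangular}, that is, simply connected and solvable with only real eigenvalues in the adjoint representation, then $\pi$ is the abelianization map and $\Lambda(\lambda)=\log\E\,e^{\langle\lambda,\pi(X_1)\rangle}$. If $G$ is semisimple with finite center, $\pi$ is an Iwasawa projection. The term $\cC(z,\rho)$ measures the proportion of lifts of $z$ which have shape $\rho$. It is defined by a volume exponent in Section~\ref{ss.approx}, and we do not have a closed formula for it in general. Several consequences can nevertheless be computed explicitly.

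\begin{corollary}\label{c.main}
In the setting of Theorem~\ref{t.main}, for every $\theta\ge0$
\begin{equation}\label{e.pressure}
\lim_{n\to\infty}\frac1n\log\E\,e^{\theta d(e,S_n)}=\max\{\Lambda(\lambda):\|\lambda\|_*\le\theta\}.
\end{equation}
The theorem applies to the following processes.
\begin{enumerate}[(a)]
\item Brownian motion, at integer times, on any connected homogeneous Riemannian manifold.
\item The walk $S_n=\exp(\xi_1)\cdots\exp(\xi_n)$ on any connected Lie group, where the $\xi_i$ are independent standard Gaussian vectors in a bracket-generating Euclidean subspace $\mathcal H\ne0$ of the Lie algebra, and $d$ is the Carnot--Carath\'eodory distance. If $G$ is triangular, then $J(r)=r^2/2$ for $r\ge0$.
\end{enumerate}
\end{corollary}

For hyperbolic spaces, the LDP for the distance in (a) can be found in \cite{CDM}. In vector spaces, nilpotent groups and reductive groups no assumption like (A3) is needed. Our second result shows that general Lie groups behave differently.

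\begin{theorem}\label{t.fail}
Let $G$ be the group of upper triangular $3\times3$ matrices with positive diagonal. There are a left-invariant Riemannian distance $d$ and a symmetric finitely supported law $\mu$ on $G$ for which $\frac1nd(e,S_n)$ satisfies no LDP. The same happens for a symmetric compactly supported law which satisfies {\rm(A1)} and {\rm(A2)} and has a nonzero absolutely continuous part.
\end{theorem}

The proof of Theorem~\ref{t.main} applies subadditivity only along one-parameter subgroups, where it is available. We pass to a triangular group, following the reduction in \cite{Cornulier,CT} and the real shadow construction \cite{CKLNO}. We then show that a long path there is, on most short time intervals, close to a one-parameter subgroup once small errors are allowed on both the left and the right. This is a form of the coarse differentiation of Eskin, Fisher and Whyte \cite{EFW}; see also \cite{Peng}. It reduces the problem to the exponential growth rate of the volumes of certain sets of broken lines. Applied to geodesics, the same differentiation shows that $d$ is approximately definable in the real exponential field, and the growth rate then exists by Wilkie's o-minimality theorem \cite{Wilkie}. For groups of $\mathrm{Sol}$ type, much sharper descriptions of Riemannian distances are given in \cite{LPX,Levitin}.

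Two earlier papers deserve a closer comparison. In \cite{GMMW} the group is a Carnot group, and the LDP concerns the dilated position of the walk. Our map $\pi$ extends their horizontal logarithm, and in their setting $\cC$ takes only the values $0$ and $\infty$, so that \eqref{e.rate} becomes their horizontal action; see Example~\ref{ex.carnot}. Their theorem allows singular laws, which Theorem~\ref{t.fail} rules out in our generality. In \cite{Versendaal} the group is general, but the steps have size $1/n$. That walk stays in a compact set and does not see the large-scale geometry studied here.

Section~\ref{s.background} collects the background. Theorem~\ref{t.main} and Corollary~\ref{c.main} are proved in Section~\ref{s.LDP}, and Theorem~\ref{t.fail} in Section~\ref{s.fail}. Two auxiliary statements are proved in the appendices.

\section{Background and setup}\label{s.background}

In each Lie group, $B(r)$ is the closed ball about $e$ for $|\cdot|$, and $\vol$ is left Haar measure. We write $e^v=\exp v$. Unless stated otherwise, $C$ denotes a constant depending only on the groups, $d$ and $\mu$, and its value may change.

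\subsection{Large deviations principles on metric spaces}

Random variables $Y_n$ in a metric space satisfy the LDP with a lower semicontinuous rate function $I$ if
\[
\liminf_n\tfrac1n\log\p(Y_n\in O)\ge-\inf_OI,\qquad
\limsup_n\tfrac1n\log\p(Y_n\in F)\le-\inf_FI
\]
for all open $O$ and closed $F$. The rate function is \emph{good} if its sublevel sets are compact. Put
\[
\overline P(y):=\lim_{\delta\downarrow0}\limsup_n\tfrac1n\log\p(\operatorname{dist}(Y_n,y)<\delta),
\]
and define $\underline P$ in the same way with $\liminf$. Besides the contraction principle and Varadhan's lemma, we use the following facts from \cite{DZ}.

\begin{theorem}\label{t.DZ}
\begin{enumerate}[(i)]
\item {\rm(Theorem 4.1.11, Lemma 1.2.18)} If $Y_n$ is exponentially tight and $\overline P=\underline P$, then $Y_n$ satisfies the LDP with the good rate function $-\overline P$.
\item {\rm(Theorem 4.5.10)} Suppose $Y_n\in\R^m$ satisfies the LDP with a good convex rate function $I$, and $\limsup\frac1n\log\E\,e^{n\langle\lambda,Y_n\rangle}<\infty$ for all $\lambda$. Then this upper limit is a finite limit $\Lambda(\lambda)$, and $I=\Lambda^*$.
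\item {\rm(Mogulskii's theorem, Section 5.1)} The rescaled polygonal paths of a real random walk with all exponential moments are exponentially tight in $C([0,1])$. They satisfy an LDP whose rate function is finite only on absolutely continuous paths.
\end{enumerate}
\end{theorem}

\subsection{Triangular groups}

\subsubsection{Triangular groups as Lie groups}
Let $H$ be triangular with Lie algebra $\fh$, and let $\fd$ be a Cartan subalgebra. We have a decomposition $\fh=\fd\oplus\bigoplus_{\alpha\ne0}\fh_\alpha$ into generalized weight spaces of $\fd$, with real weights. The $\fh_\alpha$ generate a nilpotent ideal $\fe\subset[\fh,\fh]$, the \emph{exponential radical}. The subgroups $D=\exp\fd$ and $E=\exp\fe$ are closed, simply connected and nilpotent, $H=DE$, and $H/E$ is simply connected and nilpotent.

Fix a complement $\fa\subset\fd$ of $[\fh,\fh]$ in $\fh$. Let $a:H\to\fa$ be the abelianization homomorphism, normalized by $a(e^v)=v$ for $v\in\fa$. It is Lipschitz.

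\subsubsection{Triangular groups as metric spaces}
Let $Q$ be a simply connected nilpotent group whose Lie algebra has lower central series $\fq^j$. Choose a complement of $\fq^{j+1}$ in $\fq^j$, and let $\xi_j$ be the corresponding component of $\xi\in\fq$. We use two classical estimates, with $\asymp$ meaning comparability up to constant factors:
\begin{align}
1+|e^\xi|_Q&\asymp1+\max_j|\xi_j|^{1/j},&&\xi\in\fq,\label{e.box}\\
1+|e^\xi|_H&\asymp\log(2+|\xi|),&&\xi\in\fe.\label{e.dist}
\end{align}
The first is in \cite{Gui73}, and the second in \cite{Gui80,Osin}; see also \cite{Cornulier}. The next lemma belongs to the circle of ideas of \cite{Pansu,Breuillard}.

\begin{lemma}\label{l.nil}
Given $M,\eps>0$ there is $\delta>0$ such that the following holds for large $t$. If $x,y:[0,1]\to Q$ are absolutely continuous paths from $e$ of length at most $Mt$, whose images in $Q/[Q,Q]$ are within $\delta t$ at all times, then $|y(s)^{-1}x(s)|\le\eps t$ for all $s$.
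\end{lemma}

\begin{proof}
Run $y$ backwards from time $s$ to time $0$, and then $x$ forwards to time $s$. By Chen's formula \cite{Chen}, $\xi=\log(y(s)^{-1}x(s))$ is a fixed finite linear combination of iterated integrals of brackets of the Maurer--Cartan form of this path. Terms of order $i$ lie in $\fq^i$ and have size $O(t^i)$. Hence, up to $O(t^{j-1})$, the component $\xi_j$ is a linear function of the $j$-fold iterated integrals of the abelianized path.

These integrals vanish if $x$ is replaced by $y$. Integration by parts and induction on $j$ show that this replacement changes them by at most $C\delta M^{j-1}t^j$. Now apply \eqref{e.box}.
\end{proof}

Taking $Q=D$, we obtain three consequences for $v,v'\in\fd$ and $c\in D$:
\begin{gather}
\lim_{\delta\downarrow0}\limsup_{t\to\infty}\ \sup\left\{\tfrac1t|e^{-tv}e^{tv'}|:|v|\le M,\ |v-v'|\le\delta\right\}=0,\label{e.N1}\\
|e^{-tv}c\,e^{tv}|=o(t),\label{e.N2}\\
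\lim_{j\to\infty}\limsup_{t\to\infty}\tfrac1t\left|e^{-t(v+v')}(e^{tv/j}e^{tv'/j})^j\right|=0.\label{e.N3}
\end{gather}

\begin{notation}
In any of our groups, the \emph{two-sided distance} and its balls are
\[
\kappa(g,g'):=\min\{|b|+|b'|:g=bg'b'\},\qquad\cB(g,r):=\{g':\kappa(g',g)\le r\}.
\]
The function $\kappa$ is symmetric, satisfies the triangle inequality, and $\kappa(g,g')\le|g^{-1}g'|$.
\end{notation}

\begin{lemma}\label{l.chi}
There is a continuous positively homogeneous function $\chi:\fa\to[0,\infty)$ such that, for fixed $v\in\fa$ and $r>0$, as $t\to\infty$,
\[
\chi(v)-o(1)\le\tfrac1t\log\vol\cB(e^{tv},rt)\le\chi(v)+Cr+o(1).
\]
\end{lemma}

\begin{proof}
Let $V(g)$ be the least number of left translates of $B(1)$ covering $B(1)gB(1)$. Then $V(gg')\le V(g)V(g')$ and $V$ is locally bounded, so $\log V(g)\le C(1+|g|)$. By subadditivity $\chi(v):=\lim\frac1t\log V(e^{tv})$ exists, and it is continuous by \eqref{e.N1}.

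A maximal $1$-separated subset of $B(1)gB(1)$ shows that $\vol\cB(g,3)\ge V(g)/C$. Covering $B(R)$ by $e^{CR}$ left translates of $B(1)$ gives $\vol\cB(g,R)\le e^{CR}V(g)\vol B(R+1)$ for $R\ge1$. These two bounds prove the lemma.
\end{proof}

\subsubsection{Triangular groups as definable groups}
A subset of $\R^m$ is \emph{definable} if it is obtained from real polynomial inequalities in variables and their exponentials by Boolean operations and projections. A map is definable if its graph is. By Wilkie's theorem \cite{Wilkie} this structure is o-minimal. We need only the following consequence, proved in Appendix~\ref{a.vol}.

\begin{lemma}\label{l.vol}
If $\{(t,x):x\in A_t\}$ is definable and $A_t\subset[-e^{ct},e^{ct}]^m$ for some $c$ and all large $t$, then $\frac1t\log\Leb(A_t)$ converges in $[-\infty,\infty)$ as $t\to\infty$.
\end{lemma}

We identify $\fa\times[\fh,\fh]$ with $H$ by $(v,\xi)\mapsto e^ve^\xi$. The product is
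\[
e^ve^\xi\,e^{v'}e^{\xi'}=e^{v+v'}\cdot(e^{-v-v'}e^ve^{v'})\exp(e^{-\ad v'}\xi)\,e^{\xi'}.
\]
It follows that left Haar measure is Lebesgue measure. The Baker--Campbell--Hausdorff formula is polynomial in $\fd$ and in $[\fh,\fh]$, and the entries of $e^{-\ad v'}$ are polynomials in $v'$ and the real exponentials $e^{-\alpha(v')}$. So the group law is definable, and the exponential maps of $\fd$ and $\fe$ are polynomial. For a large constant $c$, consider the definable family
\[
\Omega(r):=\{e^Xe^\xi:\ X\in\fd,\ |X_j|\le(cr)^j\text{ for all }j,\ \xi\in\fe,\ |\xi|\le e^{cr}\}.
\]
An element of $B(r)$ is a product of $\lceil r\rceil$ bounded elements of $DE$, so it equals $hu$ with $|h|_D\le Cr$, $u\in E$ and $|u|_H\le Cr$, provided $r\ge1$. By \eqref{e.box} and \eqref{e.dist}, $B(r)\subset\Omega(r)\subset B(Cr)$. In particular, points of $B(r)$ have coordinates at most $e^{Cr}$, and the definable sets $\cB'(g,r):=\Omega(r)\,g\,\Omega(r)$ satisfy
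\begin{equation}\label{e.sandwich}
\cB(g,r)\subset\cB'(g,r)\subset\cB(g,Cr),\qquad r\ge1.
\end{equation}

\subsection{Triangular models}

Every connected Lie group is quasi-isometric to a triangular one \cite{Cornulier,CT}. Large deviations are not invariant under quasi-isometries, so we need a more precise statement.

\begin{definition}\label{d.model}
A \emph{triangular model} of $G$ consists of a triangular group $H$, a Cartan subalgebra $\fd$, and a Borel quasi-isometry $\varphi:H\to G$ with $\varphi(e)=e$, such that for every $v\in\fd$
\begin{equation}\label{e.model}
\sup_{x\in H}\kappa\left(\varphi(x)^{-1}\varphi(xe^{tv}),\varphi(e^{tv})\right)=o(t),\qquad t\to\infty.
\end{equation}
\end{definition}

\begin{prop}\label{p.model}
Every connected Lie group has a triangular model.
\end{prop}

The proof is in Appendix~\ref{a.model}. Fix a model, with $\varphi$ the identity when $G$ is triangular. Let $\psi:G\to H$ be a Borel quasi-inverse of $\varphi$ with $\psi(e)=e$, and define
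\[
\pi:=a\circ\psi,\qquad\|v\|:=\lim_{t\to\infty}\frac1t\sup_{x\in H}d(\varphi(x),\varphi(xe^{tv})),\quad v\in\fa.
\]
The limit exists by subadditivity. It is symmetric and homogeneous in $v$, subadditive by \eqref{e.N3}, and at least $|v|/C$, so it is a norm.

Fix $v\in\fa$ and $r>0$. By \eqref{e.model} and (D1), for large $t$ all $x,y\in H$ with $x^{-1}y\in\cB(e^{tv},rt)$ satisfy
\begin{equation}\label{e.segment}
\begin{gathered}
\kappa\left(\varphi(x)^{-1}\varphi(y),\varphi(e^{tv})\right)\le Crt,\\
\big|d(\varphi(x),\varphi(y))-t\|v\|\big|\le Crt,\qquad\|a(x^{-1}y)-tv\|\le Crt.
\end{gathered}
\end{equation}
The threshold for $t$ depends on $v$ and $r$, but $C$ does not.

\section{Large deviations}\label{s.LDP}

In Section~\ref{ss.diff} we approximate long paths in $H$ by broken lines. In Section~\ref{ss.approx} we measure the set of broken lines with a given shape, and in Section~\ref{ss.cost} we compute the probability of following one of them. Section~\ref{ss.ldp} combines these estimates.

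\subsection{Coarse differentiation}\label{ss.diff}

\begin{lemma}\label{l.straight}
Given $v\in\fa$ and $M,\eps>0$, there is $\delta>0$ such that the following holds for large $t$. If $x:[0,1]\to H$ is an absolutely continuous path from $e$ of length at most $Mt$, and $|a(x(s))-stv|\le\delta t$ for all $s$, then $\kappa(x(1),e^{tv})\le\eps t$.
\end{lemma}

\begin{proof}
Let $\eta>0$. In this proof $C$ may depend on $v$ but not on $\eta$. Apply Lemma~\ref{l.nil} in $H/E$ to $x$ and $s\mapsto e^{stv}$. For small $\delta$ and large $t$ we get points $y(s)\in Ee^{stv}$ with $y(0)=e$ and $|x(s)^{-1}y(s)|\le\eta t$.

Choose $0=s_0<\dots<s_k=1$, with $k\le1+(M+1)/\eta$, so that $s_j-s_{j-1}\le\eta$ and $x$ has length at most $\eta t$ on $[s_{j-1},s_j]$. Then
\[
y(s_{j-1})^{-1}y(s_j)=w_je^{(s_j-s_{j-1})tv},\qquad w_j\in E,\quad|w_j|_H\le C\eta t.
\]
By \eqref{e.dist}, $|\log w_j|\le e^{C\eta t}$. Writing $\sigma_s$ for conjugation by $e^{stv}$, we have
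\[
y(1)=\sigma_{s_0}(w_1)\cdots\sigma_{s_{k-1}}(w_k)\,e^{tv}.
\]

Split $\fe=\fe^-\oplus\fe^+$ into the sums of the generalized eigenspaces of $\ad v$ with eigenvalues $\le0$ and $>0$. Both are subalgebras, and each term of the lower central series of $\fe$ splits accordingly. By induction on the step, every $u\in E$ is uniquely a product $u^-u^+$ with $u^\pm\in\exp\fe^\pm$, and $\log u^\pm$ are polynomial functions of $\log u$. Therefore
\[
y(1)=p^-\sigma_1(p^+)e^{tv}=p^-e^{tv}p^+,\qquad p^\pm\in\exp\fe^\pm.
\]
For fixed $t$ and $s_j$, the vectors $\log p^\pm$ are polynomials in $(\log w_1,\dots,\log w_k)$ whose degree is at most a number $m$ \emph{independent of $k$}.

We first bound these polynomials on the set where all $|\log w_j|\le1$. Call $u\in E$ moderate if $|\log u|\le t^{C(k)}$. For $0\le s\le1$, the map $\sigma_s$ preserves moderate elements of $\exp\fe^-$, and $\sigma_{-s}$ preserves those of $\exp\fe^+$. Suppose the product of the first $j$ factors is $p_j^-\sigma_{s_{j-1}}(p_j^+)$ with $p_j^\pm$ moderate. Decompose $\sigma_{s_{j-1}-s_j}(p_j^+)w_{j+1}=u^-u^+$. The product of the first $j+1$ factors is then $p_j^-\sigma_{s_j}(u^-)\cdot\sigma_{s_j}(u^+)$, which has the same form. Hence $p^\pm$ are moderate.

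A polynomial of degree at most $m$ that is bounded by $A$ on the unit ball of a norm is bounded by $C_mAR^m$ on the ball of radius $R\ge1$. For the actual $w_j$ this gives $|\log p^\pm|\le t^{C(k)}e^{Cm\eta t}$. By \eqref{e.dist}, $|p^\pm|_H\le C\eta t$ for large $t$. Thus $\kappa(x(1),e^{tv})\le C\eta t$, and we take $\eta=\eps/C$.
\end{proof}

\begin{notation}
An \emph{$\eps$-mesh} is a tuple $r=(r_1,\dots,r_k)$ of positive numbers with $k>1/\eps$ and $\sum r_i<\eps$. Given a mesh and $z\in AC_0$, we write $\Delta_iz:=z(\frac ik)-z(\frac{i-1}k)$.

Let $\ell:[0,1]\to\R$ be nondecreasing and absolutely continuous. An absolutely continuous path $x:[0,1]\to H$ is \emph{$(\delta,t)$-controlled} by $(z,\ell)$ if for all $s<s'$
\[
\begin{gathered}
|a(x(s)^{-1}x(s'))-t(z(s')-z(s))|\le\delta t,\\
\operatorname{length}(x|_{[s,s']})\le t(\ell(s')-\ell(s)+\delta).
\end{gathered}
\]
\end{notation}

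\begin{prop}\label{p.diff}
Given such $(z,\ell)$ and $\eps>0$, there are an $\eps$-mesh $r$ and $\delta>0$ such that, for large $t$, every $(\delta,t)$-controlled path satisfies
\[
x(\tfrac{i-1}k)^{-1}x(\tfrac ik)\in\cB(e^{t\Delta_iz},r_it),\qquad1\le i\le k.
\]
\end{prop}

\begin{proof}
For an interval $I=[s,s']$ put
\[
\omega(I):=\lim_{\delta\downarrow0}\limsup_{t\to\infty}\sup_x\tfrac1t\kappa\left(x(s)^{-1}x(s'),e^{t(z(s')-z(s))}\right),
\]
where $x$ ranges over $(\delta,t)$-controlled paths and $\sup\emptyset=0$. Clearly $\omega(I)\le\int_I(\ell'+|z'|)$.

Suppose $z$ and $\ell$ are differentiable at $s_0$, and $I\ni s_0$ shrinks to $s_0$. Lemma~\ref{l.straight} at scale $t|I|$, with $v=z'(s_0)$ and $M=\ell'(s_0)+1$, together with \eqref{e.N1}, gives $\omega(I)=o(|I|)$. So the step functions equal to $k\omega(I_i)$ on $I_i=[\frac{i-1}k,\frac ik]$ tend to $0$ almost everywhere. They are dominated by the averages of $\ell'+|z'|$ over the $I_i$, which converge in $L^1$. Hence $\sum_i\omega(I_i)\to0$. Take $k$ large and $r_i$ slightly larger than $\omega(I_i)$.
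\end{proof}

\subsection{Definable approximations}\label{ss.approx}

For $z\in AC_0$ and a mesh $r$, let $W_t(z,r)$ be the set of \emph{chains} $(x_1,\dots,x_k)\in H^k$ such that, with $x_0=e$,
\[
x_{i-1}^{-1}x_i\in\cB(e^{t\Delta_iz},r_it),\qquad1\le i\le k.
\]
For $\rho\in C([0,1]^2)$, let $W_t(z,r;\rho,\eps)$ be the subset on which
\[
\left|\tfrac1td(\varphi(x_i),\varphi(x_j))-\rho(\tfrac ik,\tfrac jk)\right|<\eps,\qquad0\le i,j\le k.
\]
The geometric term in Theorem~\ref{t.main} is defined by
\begin{align}
\Phi(z,\rho)&:=\lim_{\eps\downarrow0}\ \sup_{\eps\text{-meshes }r}\ \limsup_{t\to\infty}\frac1t\log\vol W_t(z,r;\rho,\eps),\label{e.Phi}\\
\cC(z,\rho)&:=\int_0^1\chi(z'(s))\,ds-\Phi(z,\rho).\notag
\end{align}
It does not involve $\mu$. By left invariance $\vol W_t(z,r)=\prod_i\vol\cB(e^{t\Delta_iz},r_it)$. Also $\sum_i\chi(\Delta_iz)\to\int\chi(z')$ as $k\to\infty$. Lemma~\ref{l.chi} therefore gives
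\begin{equation}\label{e.total}
\lim_{\eps\downarrow0}\ \sup_{\eps\text{-meshes }r}\ \limsup_{t\to\infty}\left|\frac1t\log\vol W_t(z,r)-\int_0^1\chi(z')\right|=0.
\end{equation}
In particular $\cC\ge0$. We must show that the volumes in \eqref{e.Phi} do not oscillate with the scale $t$. This is where definability is used.

\begin{lemma}\label{l.defdist}
Given $R,\eps>0$, there is a definable function $f(t,h)$ such that, for large $t$ and all $x,y\in H$ with $|x^{-1}y|\le Rt$,
\[
|d(\varphi(x),\varphi(y))-f(t,x^{-1}y)|\le\eps t,\qquad\|a(x^{-1}y)\|\le d(\varphi(x),\varphi(y))+\eps t.
\]
\end{lemma}

\begin{proof}
Join $\varphi(x)$ to $\varphi(y)$ as in (D2), apply $\psi$ at the times $j/\lceil t\rceil$, and interpolate by geodesics. After a bounded adjustment of the endpoints, we get an $Mt$-Lipschitz path $p$ from $x$ to $y$, with $M=M(R)$, such that
\begin{equation}\label{e.geod}
d(\varphi(p(s)),\varphi(p(s')))=|s-s'|\,d(\varphi(x),\varphi(y))+O_R(1).
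\end{equation}
The path $\frac1ta(x^{-1}p(\cdot))$ lies in the compact set $\mathcal K\subset AC_0$ of $CM$-Lipschitz paths.

Let $\eta>0$. For each $z\in\mathcal K$, Proposition~\ref{p.diff} with $\ell(s)=Ms$ provides an $\eta$-mesh and a number $\delta_z$. Choose a finite set $F\subset\mathcal K$ such that the uniform balls of radius $\delta_z/2$ about $z\in F$ cover $\mathcal K$. Using for each $z\in F$ its own mesh, put
\[
P_t(z):=\cB'(e^{t\Delta_1z},r_1t)\cdots\cB'(e^{t\Delta_kz},r_kt),\qquad\len(z):=\sum_i\|\Delta_iz\|.
\]
Let $f(t,h):=t\min\{\len(z):z\in F,\ h\in P_t(z)\}$, with value $0$ if there is no such $z$. This function is definable.

If $x^{-1}y\in P_t(z)$, then \eqref{e.sandwich}, \eqref{e.segment} and the triangle inequality bound both $d(\varphi(x),\varphi(y))$ and $\|a(x^{-1}y)\|$ by $t\len(z)+C\eta t$. Conversely, $p$ is $(\delta_z,t)$-controlled by $(z,\ell)$ for some $z\in F$. For this $z$ we have $x^{-1}y\in P_t(z)$, and by \eqref{e.segment} and \eqref{e.geod}
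\[
t\len(z)\le d(\varphi(x),\varphi(y))+C\eta t+O_R(k).
\]
Taking $\eta$ small proves both assertions.
\end{proof}

\begin{prop}\label{p.tame}
The value of $\Phi(z,\rho)$ is unchanged if $\limsup$ is replaced by $\liminf$ in \eqref{e.Phi}.
\end{prop}

\begin{proof}
Fix an $\eps$-mesh $r$. Tuples with $x_{i-1}^{-1}x_i\in\cB'(e^{t\Delta_iz},r_it)$ for all $i$ satisfy $|x_i^{-1}x_j|\le Rt$ for some $R$. Let $f$ be given by Lemma~\ref{l.defdist}, and let $A_t$ be the set of such tuples with $|\frac1tf(t,x_i^{-1}x_j)-\rho(\frac ik,\frac jk)|<2\eps$ for all $i,j$. For large $t$,
\[
W_t(z,r;\rho,\eps)\subset A_t\subset W_t(z,Cr;\rho,C\eps),
\]
and $Cr$ is a $C\eps$-mesh. By Lemma~\ref{l.vol}, $\frac1t\log\vol A_t$ converges. Now let $\eps\downarrow0$.
\end{proof}

\subsection{The cost of a straight segment}\label{ss.cost}

Let $U=B(1)\subset G$, and define
\[
q_m^-(g):=\inf_{u\in U}\p(uS_m\in gU),\qquad q_m^+(g):=\sup_{u\in U}\p(uS_m\in gU).
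\]
The Markov property gives $q^-_{m+m'}(gg')\ge q^-_m(g)\,q^-_{m'}(g')$.

\begin{lemma}\label{l.minor}
There is $C_0\ge1$ such that $\mu^{*m}\ge e^{-C_0m}\vol|_{B(m/C_0)}$ for $m\ge C_0$, and $q^-_m(g)\ge e^{-C_0m}$ for $m\ge C_0(1+|g|)$.
\end{lemma}

\begin{proof}
By (A3), some power of $\mu$ dominates $f\vol$, where $f\ge0$ is nonzero, bounded and compactly supported. Since $f*f$ is continuous, a power of $\mu$ dominates a multiple of $\vol$ on a nonempty open set $O$. By (A2), $O^{-1}$ meets the support of some power. Hence some $\mu^{*j}$ dominates a multiple of $\vol$ near $e$.

As $G$ is connected, all sufficiently high powers of $\mu^{*j}$ dominate a multiple of $\vol$ on any given ball. Convolving with $\mu,\dots,\mu^{*(j-1)}$, we find $n_0$ and $c>0$ such that $\mu^{*m}\ge c\vol|_{B(3)}$ for $n_0\le m<2n_0$.

Any $m\ge n_0$ is a sum of $i=\lfloor m/n_0\rfloor$ integers from this range. Following unit balls along a geodesic gives $\mu^{*m}\ge c^i(\vol U)^{i-1}\vol|_{B(i)}$. Both assertions follow.
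\end{proof}

Consequently, if $g=b_0g'b_1g'\cdots g'b_i$ and $m-im'\ge C_0\sum_{l=0}^i(2+|b_l|)$, then
\begin{equation}\label{e.glue}
q^-_m(g)\ge q^-_{m'}(g')^i\,e^{-C_0(m-im')}.
\end{equation}
The next lemma is the only place where the full strength of (A3) is used.

\begin{lemma}\label{l.harnack}
Let $0<\eps\le1$ and $A>0$. For large $m$ and all $g\in G$,
\[
q^+_m(g)\le e^{C\eps m}q^-_{m+\lceil\eps m\rceil}(g)+e^{-Am}.
\]
\end{lemma}

\begin{proof}
Let $\mu^{*p}=f\vol$, $\eps'=\eps/(2C_0)$, and $j=\lfloor\delta m\rfloor$ with $\delta\le\eps/p$. Write $S_{pj}=Y_1\cdots Y_j$ with independent $Y_i$ of density $f$. Let $\mathcal G$ be the event that $\sum|Y_i|\le\eps'm$ and $f(Y_i)\le M$ for at least one $i$. Choose $\delta$ small, using (A1) and the exponential Markov inequality, and then choose $M$ large. We obtain $\p(\mathcal G^c)\le e^{-Am}$ for large $m$.

For $u\in U$, the law of $uS_{pj}$ restricted to $\mathcal G$ is supported in $B(\eps'm+1)$. Conditioning on all factors except one with $f(Y_i)\le M$ bounds its density by $jMe^{C\eps'm}$, where the exponential accounts for the modular function. By Lemma~\ref{l.minor}, this measure is at most $e^{C\eps m}$ times the law of $u'S_{pj+\lceil\eps m\rceil}$, for every $u'\in U$. Convolve both measures with $\mu^{*(m-pj)}$.
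\end{proof}

For $s>0$ and $v\in\fa$ define
\[
\cL(s,v):=\inf\liminf_{j\to\infty}\left(-\tfrac1{t_j}\log q^-_{m_j}(g_j)\right)\in[0,\infty],\qquad L(v):=\cL(1,v).
\]
The infimum is over all sequences with $t_j\to\infty$, $m_j/t_j\to s$ and $\kappa(g_j,\varphi(e^{t_jv}))=o(t_j)$. The function $\cL$ is positively homogeneous. It is lower semicontinuous by \eqref{e.N1} and a diagonal argument.

\begin{prop}\label{p.cost}
Fix $s,r>0$ and $v\in\fa$. The following bounds hold as $t\to\infty$, uniformly in $g\in\cB(\varphi(e^{tv}),rt)$.
\begin{enumerate}[(a)]
\item If $m=st+O(1)$, then $\limsup\frac1t\log q^+_m(g)\le-\cL(s+2C_0r,v)+Cr$.
\item If $m=(s+2C_0r)t+O(1)$, then $\liminf\frac1t\log q^-_m(g)\ge-\cL(s,v)-Cr$.
\end{enumerate}
Moreover, $\cL$ is convex.
\end{prop}

\begin{proof}
(a) Apply Lemma~\ref{l.harnack} with $\eps s\le r/2$. Put $m'=m+\lceil\eps m\rceil$ and $m''=\lfloor(s+2C_0r)t\rfloor$. By \eqref{e.glue} with $i=1$,
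\[
q^+_m(g)\le e^{Crt}q^-_{m'}(g)+e^{-Am}\le e^{Crt}q^-_{m''}(\varphi(e^{tv}))+e^{-Am}.
\]
Use the definition of $\cL$ and let $A\to\infty$.

(b) We may assume $\cL(s,v)<\infty$. Let $\eta>0$. By the definition of $\cL$ and \eqref{e.model}, there are $t'\ge1/\eta$, $m'$ and $g'$ such that $|m'/t'-s|\le\eta$ and
\[
q^-_{m'}(g')\ge e^{-t'(\cL(s,v)+\eta)},\qquad\sup_x\kappa\left(\varphi(x)^{-1}\varphi(xe^{t'v}),g'\right)\le\eta t'.
\]
Put $i=\lfloor t/t'\rfloor$ and write $\varphi(e^{tv})$ as a telescoping product along the points $\varphi(e^{lt'v})$, $l\le i$. This gives $g=b_0g'b_1\cdots g'b_i$ with $\sum(2+|b_l|)\le(r+3\eta)t+O(1)$. For small $\eta$ we may apply \eqref{e.glue}, and (b) follows as $\eta\downarrow0$.

For convexity, fix $j$ and write $g=\varphi((e^{tv/j}e^{tv'/j})^j)$ as a telescoping product of $2j$ factors. By \eqref{e.model}, part (b) applies to each factor, at scale $t/j$ and with $r=1/j$. For some $m=(s+s'+4C_0/j)t+O(1)$ we get
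\[
\liminf_t\tfrac1t\log q^-_m(g)\ge-\cL(s,v)-\cL(s',v')-C/j.
\]
Letting $j\to\infty$ and using \eqref{e.N3} gives $\cL(s+s',v+v')\le\cL(s,v)+\cL(s',v')$.
\end{proof}

\subsection{LDP for the random walk}\label{ss.ldp}

\begin{prop}\label{p.ldp}
The pair $(Z_n,\rho_n)$ satisfies the LDP with the good rate function $\int_0^1L(z')-\Phi(z,\rho)$. The path $Z_n$ satisfies the LDP with the good rate function $\int_0^1(L-\chi)(z')$. Both are understood to be infinite if $z\notin AC_0$.
\end{prop}

\begin{proof}
Let $\gamma_n:[0,1]\to H$ interpolate the points $\gamma_n(j/n)=\psi(S_j)$ by constant speed geodesics. Let $\ell_n$ be the polygonal path with $\ell_n(j/n)=\frac Cn\sum_{i\le j}(1+|X_i|)$. For $C$ large, the increments of $\ell_n$ dominate those of $Z_n$, those of $\rho_n$ in each variable, and $\frac1n$ times the length of $\gamma_n$. By Theorem~\ref{t.DZ}(iii) and the Arzel\`a--Ascoli theorem, $(Z_n,\rho_n,\ell_n)$ is exponentially tight. By Theorem~\ref{t.DZ}(i), it remains to bound $\overline P$ and $\underline P$.

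\emph{Upper bound.} Suppose $\overline P(z,\rho)>-\infty$. There is $\ell$ such that the triple $(Z_n,\rho_n,\ell_n)$ satisfies $\overline P(z,\rho,\ell)=\overline P(z,\rho)$. Otherwise a finite cover of a compact set carrying $\ell_n$, up to negligible probability, would give $\overline P(z,\rho)<\overline P(z,\rho)$. By Theorem~\ref{t.DZ}(iii), $\ell$ is absolutely continuous. Its increments dominate those of $z$, so $z\in AC_0$.

Given $\eps$, take $r$ and $\delta$ from Proposition~\ref{p.diff}, and put $n_i=\lfloor in/k\rfloor$. Consider the event that the triple is within $\delta'$ of $(z,\rho,\ell)$, where $\delta'$ is much smaller than $\delta$ and all the $r_i$. On this event, for large $n$, each step of $\gamma_n$ has length at most $3\delta'n$, and $\gamma_n$ is $(\delta,n)$-controlled by $(z,\ell)$.

Fix a maximal $1$-separated subset of $G$ containing $g_0=e$, and choose points $g_i$ in it with $S_{n_i}\in g_iU$. By Proposition~\ref{p.diff},
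\[
\psi(g_1)B(1)\times\dots\times\psi(g_k)B(1)\subset W_n(z,2r;\rho,2\eps).
\]
Such products overlap with multiplicity at most $C^k$, so at most $C^k\vol W_n(z,2r;\rho,2\eps)$ tuples $(g_i)$ can occur. For each of them,
\[
\p(S_{n_i}\in g_iU\text{ for all }i)\le\prod_iq^+_{n_i-n_{i-1}}(g_{i-1}^{-1}g_i).
\]
By \eqref{e.segment}, $g_{i-1}^{-1}g_i\in\cB(\varphi(e^{n\Delta_iz}),Cr_in)$. Proposition~\ref{p.cost}(a) now gives
\[
\overline P(z,\rho)\le\limsup_t\frac1t\log\vol W_t(z,2r;\rho,2\eps)-\sum_i\cL\left(\tfrac1k+Cr_i,\Delta_iz\right)+C\eps.
\]
By homogeneity, the sum is the integral of $\cL$ along the step function equal to $(1+Ckr_i,k\Delta_iz)$ on $[\frac{i-1}k,\frac ik]$. As $\eps\downarrow0$, this function converges to $(1,z')$ in $L^1$. Since $\cL$ is nonnegative and lower semicontinuous, Fatou's lemma yields $\overline P(z,\rho)\le\Phi(z,\rho)-\int L(z')$.

\emph{Lower bound.} Suppose $z\in AC_0$ and both $\int L(z')$ and $\Phi(z,\rho)$ are finite. By Proposition~\ref{p.tame}, for every $\eps$ there is an $\eps$-mesh $r$ with
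\[
\liminf_t\tfrac1t\log\vol W_t(z,r;\rho,\eps)\ge\Phi(z,\rho)-\eps.
\]
Let $C_1$ be the constant in \eqref{e.segment}. Put
\[
s_i=\tfrac1k+2C_0C_1r_i,\qquad t=\frac n{s_1+\dots+s_k},\qquad n_i=\lfloor(s_1+\dots+s_i)t\rfloor.
\]
Choose $R$ so that $|x^{-1}y|\ge R$ implies $\varphi(x)U\cap\varphi(y)U=\emptyset$. A maximal $R$-separated subset of $W_t(z,r;\rho,\eps)$, for the maximum metric on $H^k$, has at least $C^{-k}\vol W_t(z,r;\rho,\eps)$ elements. Its chains give disjoint events $\{S_{n_i}\in\varphi(x_i)U\text{ for all }i\}$. By Proposition~\ref{p.cost}(b), each event has probability at least
\[
\prod_iq^-_{n_i-n_{i-1}}\left(\varphi(x_{i-1})^{-1}\varphi(x_i)\right)\ge\exp\left(-t\sum_i\cL(\tfrac1k,\Delta_iz)-C\eps t\right)
\]
for large $n$. By Jensen's inequality $\sum_i\cL(\frac1k,\Delta_iz)\le\int L(z')$. So the union $\mathcal U_n$ of these events satisfies
\begin{equation}\label{e.lower}
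\liminf_n\tfrac1t\log\p(\mathcal U_n)\ge\Phi(z,\rho)-\int_0^1L(z')-C\eps.
\end{equation}

For large $n$ we have $t/n=1+O(\eps)$ and $n_i/n=i/k+O(\eps)$. On $\mathcal U_n$, by \eqref{e.segment} and the definition of $W_t$,
\[
Z_n(\tfrac{n_i}n)=\tfrac tnz(\tfrac ik)+O(\eps),\qquad\rho_n(\tfrac{n_i}n,\tfrac{n_j}n)=\tfrac tn\rho(\tfrac ik,\tfrac jk)+O(\eps).
\]
Fix $\delta>0$. For small $\eps$ it follows that on $\mathcal U_n$ the pair $(Z_n,\rho_n)$ is within $\delta$ of $(z,\rho)$, unless $\ell_n$ increases by more than $\delta/8$ on an interval of length $C\eps$. By exponential tightness, the exponential decay rate of this exception tends to infinity as $\eps\downarrow0$. It is therefore negligible in \eqref{e.lower}, and $\underline P(z,\rho)\ge\Phi(z,\rho)-\int L(z')$.

The statement about $Z_n$ has the same proof, with all conditions on $\rho$ omitted and with \eqref{e.total} in place of \eqref{e.Phi} and Proposition~\ref{p.tame}.
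\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Put $I=L-\chi$, which is lower semicontinuous. The functional $\int I(z')$ is a rate function, so it is lower semicontinuous for uniform convergence. Approximating a line by zigzags with two velocities shows that $I$ is convex. By the contraction principle and Jensen's inequality, $Z_n(1)$ satisfies the LDP with the good rate function $I$. By (A1) and Theorem~\ref{t.DZ}(ii), $\Lambda$ exists and $I=\Lambda^*$. This proves (i), and (ii) follows from Proposition~\ref{p.ldp}.

If $\cC(z,\rho)<\infty$, then for every $\eps$ some set $W_t(z,r;\rho,\eps)$ is nonempty for arbitrarily large $t$. Apply \eqref{e.segment} and the second inequality of Lemma~\ref{l.defdist} to one of its chains. For $i<j$ we get
\[
\|z(\tfrac jk)-z(\tfrac ik)\|-C\eps\le\rho(\tfrac ik,\tfrac jk)\le\sum_{i<l\le j}\|\Delta_lz\|+C\eps.
\]
This gives the first part of (iii). The contraction principle and uniqueness of rate functions give $\min_\rho\cI(z,\rho)=\int\Lambda^*(z')$, which is the second part. The last assertion is another application of the contraction principle.
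\end{proof}

\begin{example}\label{ex.carnot}
Let $G$ be a Carnot group with its Carnot--Carath\'eodory distance. Then $H=D=G$, and we take $\fa$ to be the horizontal layer. Let $\gamma$ be the horizontal lift of a path $z$ of finite action. By Lemma~\ref{l.nil}, chains in $W_t(z,r)$ stay within $\eta t$ of the dilate of $\gamma$ by $t$, with $\eta\to0$ as $\eps\downarrow0$. Hence $\cC(z,\rho)=\infty$ unless $\rho(s,s')=d(\gamma(s),\gamma(s'))$ for all $s,s'$. For this $\rho$ we have $\cC(z,\rho)=0$ by Theorem~\ref{t.main}(iii).
\end{example}

\subsection{Exponential moments and Gaussian random walks}

\begin{proof}[Proof of Corollary~\ref{c.main}]
By Varadhan's lemma and (A1), the limit in \eqref{e.pressure} equals $\sup(\theta\rho(0,1)-\cI(z,\rho))$. By Theorem~\ref{t.main}(iii) this is at most $\sup_v(\theta\|v\|-\Lambda^*(v))$, and the lines $z(s)=sv$ give equality. Writing $\theta\|v\|=\max_{\|\lambda\|_*\le\theta}\langle\lambda,v\rangle$ proves \eqref{e.pressure}.

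For (a), let $G$ be the identity component of the isometry group of the manifold, $o$ a base point, and $d$ the orbit pseudometric. Let $\mu$ have density $p_1(o,go)$, where $p_1$ is the heat kernel. Then $S_no$ is Brownian motion at integer times. The kernel is positive and has Gaussian tails, so (A1)--(A3) hold.

For (b), (A1) is clear and (A2) is Chow's theorem. For some $p$ the analytic map $(\xi_1,\dots,\xi_p)\mapsto e^{\xi_1}\cdots e^{\xi_p}$ on $\mathcal H^p$ is a submersion at one point, hence almost everywhere. This gives (A3).

Let $G$ be triangular, and let $|v|_0=\min\{|\xi|_{\mathcal H}:a(e^\xi)=v\}$ be the quotient norm. Then $\Lambda^*(v)=\frac12|v|_0^2$. Since $a$ is $1$-Lipschitz from $d$ to $|\cdot|_0$, we have $\|v\|\ge|v|_0$. For a minimizing $\xi$, Lemma~\ref{l.straight} gives $\kappa(e^{t\xi},e^{tv})=o(t)$, so $\|v\|=|v|_0$. By Theorem~\ref{t.main}(iii),
\[
\cI(z,\rho)\ge\frac12\int_0^1\|z'\|^2\ge\frac12\rho(0,1)^2,
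\]
with equality for a line $z$ and a minimizing $\rho$. Thus $J(r)=r^2/2$.
\end{proof}

\section{Failure of the LDP for singular steps}\label{s.fail}

Let $G_0$ be the group of affine maps $(u,B):p\mapsto Bp+u$ of $\R^2$, where $u=(u_1,u_2)$ and
\[
B=\begin{pmatrix}1&y\\0&1\end{pmatrix}\begin{pmatrix}e^h&0\\0&e^{h+w}\end{pmatrix},\qquad h,w,y\in\R.
\]
The group in Theorem~\ref{t.fail} is $G=G_0\times\R$, the second factor corresponding to scalar matrices. Give $G_0$ the left-invariant metric
\[
dh^2+dw^2+e^{2w}dy^2+e^{-2h}(du_1-y\,du_2)^2+e^{-2(h+w)}du_2^2,
\]
and give $G$ the product metric $d$. We abbreviate $[u,h]:=(u,e^h\mathrm{Id})$ and call $h$ the height.

\subsection{An expensive direction}

Long translations admit a shortcut unless they are exponentially close to the first axis. A cancellation in $u_2$ can therefore \emph{increase} the distance.

\begin{lemma}\label{l.geom}
Let $g=[u,h]$, let $T$ be its distance from $e$ in $G_0$, and let $M\ge\max(0,h,\log|u|)$.
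\begin{enumerate}[(a)]
\item $T\le2M-h+1$.
\item If $u_2\ne0$ and $0\le\theta\le M-\max(0,h)$, then
\[
T\le2M-h-\theta/2+C\log(2+|u_1/u_2|).
\]
\item If $|u_2|\le e^h$, then $|u_1|\le(1+T)^2e^{(T+h)/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Go up to height $M$, translate by $u$, and go down to height $h$.

(b) Let $b$ be the linear shear with $y=u_1/u_2$. Then $g=b\,[(0,u_2),h]\,b^{-1}$. Passing through $w=-\log(2+|y|)$ shows that $b$ has length at most $C\log(2+|y|)$. To reach the middle factor, follow in the $(h,w)$-plane the polygon with vertices
\[
(0,0),\quad(M-\theta,0),\quad(M-\tfrac\theta2,\tfrac\theta2),\quad(M-\theta,0),\quad(h,0),
\]
and translate by $(0,u_2)$ at the third vertex. The length is at most $2M-h-(2-\sqrt2)\theta+1$.

(c) Consider the coordinates along a unit speed minimizing geodesic on $[0,T]$, and put $\alpha(s)=h(s)+w(s)$. For $s_1\le s\le s_2$,
\begin{align*}
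T&\ge h(s_1)+(w(s_1)-w(s))+(w(s_2)-w(s))+(h(s_2)-h)\\
&=\alpha(s_1)+\alpha(s_2)-2w(s)-h.
\end{align*}
Taking $s_1=s=s_2$ gives $|u_1'-yu_2'|\le e^{h(s)}\le e^{(T+h)/2}$. Next, $|u_2'|\le e^\alpha$, $u_2(0)=0$ and $|u_2(T)|\le e^{\alpha(T)}$. Hence
\[
|u_2(s)|\le(1+T)\min\Big(\max_{s_1\le s}e^{\alpha(s_1)},\max_{s_2\ge s}e^{\alpha(s_2)}\Big)\le(1+T)e^{(T+h)/2+w(s)}.
\]
Finally $|y'|\le e^{-w}$, and $y$ vanishes at both ends. The claim follows from $u_1(T)=\int(u_1'-yu_2')-\int u_2y'$.
\end{proof}

\subsection{Two sequences of scales}

Let $R_\xi$ be the rotation by the angle $\xi$, and let $\mathbf e_1,\mathbf e_2$ be the standard basis. Consider the elements of $G_0\times\R$
\[
g_1=([0,1],1),\qquad g_2=([0,-2],2),\qquad\tau_i=([R_\xi\mathbf e_i,0],0),\quad i=1,2.
\]
Their lengths are at most $\sqrt2$, $2\sqrt2$ and $1$. Let $\nu$ be a symmetric probability measure with bounded density whose support is the unit ball of $G$. For $\beta\in\{0,1\}$ and a constant $K$ chosen below, put
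\[
\mu=\frac1N\Big(\delta_{g_1}+\delta_{g_1^{-1}}+e^{-K}\Big(\delta_{g_2}+\delta_{g_2^{-1}}+\sum_{i=1,2}(\delta_{\tau_i}+\delta_{\tau_i^{-1}})+\beta\nu\Big)\Big),
\]
where $N$ normalizes the mass. The values $\beta=0$ and $\beta=1$ give the two laws in Theorem~\ref{t.fail}. Set $c=\log N+K/2$ and $r_*=3/\sqrt2$. Below, \emph{generic} refers to Baire category.

\begin{prop}\label{p.liouville}
For generic $\xi$ there is a sequence $n\to\infty$ along which $d(e,S_n)=r_*n+o(n)$ with probability at least $e^{-cn-o(n)}$.
\end{prop}

\begin{proof}
Let $O_j$ be the open set of $\xi$ for which some nonzero $p\in\Z^2$ satisfies $|p_1|+|p_2|\le\sqrt j$ and $|(R_\xi p)_2|<e^{-2j}$. Each union $\bigcup_{j\ge j_0}O_j$ contains every $\xi$ that rotates a nonzero integer vector into the first axis, so it is dense. Hence a generic $\xi$ lies in infinitely many $O_j$. For such $j$, the word
\[
g_1^j\tau_1^{p_1}\tau_2^{p_2}g_2^j=([e^jR_\xi p,-j],3j)
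\]
has $n=2j+O(\sqrt j)$ letters and probability $e^{-cn-o(n)}$. By Lemma~\ref{l.geom}(a) and (c), its $G_0$-component has length $3j+o(j)$.
\end{proof}

\begin{prop}\label{p.dioph}
There are $K$, $\delta>0$ and $r<r_*$ such that, for generic $\xi$,
\[
\p(d(e,S_n)>rn)\le e^{-(c+\delta/2)n}\qquad\text{for infinitely many }n.
\]
\end{prop}

\begin{proof}
We choose a small $\delta$, then a much smaller $\eps$, and put $K=4/\eps$ and $r=\sqrt2(\frac32-\eps/K)$. Implied constants do not depend on these parameters or on $\xi$, and $n$ is large. Let $\mathcal E=\{d(e,S_n)>rn\}$. Each step first selects one of the nine symbols $g_i^{\pm1},\tau_i^{\pm1},\nu$. We call the sequence of $n$ symbols the \emph{type} of the trajectory.

\emph{Reduction to few types.} Let $n_2$ count the symbols $g_2^{\pm1}$, and let $n_0$ count the symbols $\tau_i^{\pm1}$ and $\nu$. Since $d(e,S_n)\le\sqrt2(n+n_2)$, on $\mathcal E$ we have $n_2>(\frac12-\eps/K)n$. Each such type has probability at most
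\[
N^{-n}e^{-K(n_2+n_0)}\le e^{-cn+\eps n}.
\]
The types with $n_2+n_0\ge(\frac12+\eps)n$ have total probability at most $9^ne^{-cn-4n}\le e^{-(c+1)n}$, and we discard them. For the remaining ones $n_0\le2\eps n$ and $n_2=\frac n2+O(\eps n)$.

Let $h_j$ be the height contributed by the symbols $g_i^{\pm1}$ among the first $j$, and let $M=\max_{0\le j\le n}h_j$. The linear part of $S_j$ is $e^{h_j}B_j$, where $B_j$ is a product of at most $2\eps n$ matrices from a compact set of invertible upper triangular matrices. The translation part of $S_n$ is
\begin{equation}\label{e.u}
u=\sum_{j=1}^ne^{h_{j-1}}B_{j-1}u(X_j),\qquad|u|\le e^{M+O(\eps n)}.
\end{equation}
The $G_0$-component of $S_n$ is within $O(\eps n)$ of $[u,h_n]$, whose length we call $T$. By Lemma~\ref{l.geom}(a), $T\le2M-h_n+O(\eps n)$. In turn, $2M-h_n$ is at most the total variation of $(h_j)$, which is $\frac{3n}2+O(\eps n)$. The $\R$-component $\sigma$ of $S_n$ obeys the same bound. So on $\mathcal E$ all these bounds are nearly attained:
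\begin{equation}\label{e.tight}
|\sigma|,\quad T,\quad2M-h_n\quad\text{are all equal to }\tfrac{3n}2+O(\eps n).
\end{equation}

The first condition forces the symbols $g_i^{\pm1}$ to have a common exponent, with $O(\eps n)$ exceptions. The third forces the height to rise and then fall, again with $O(\eps n)$ exceptions. Hence the type differs in $O(\eps n)$ places from
\[
g_1^{\lfloor n/2\rfloor}g_2^{\lceil n/2\rceil}\qquad\text{or}\qquad g_2^{-\lfloor n/2\rfloor}g_1^{-\lceil n/2\rceil}.
\]
Call such types \emph{critical}. For small $\eps$ there are at most $e^{\delta n/10}$ of them, and they satisfy
\begin{equation}\label{e.profile}
M-2|j-\tfrac n2|-O(\eps n)\le h_j\le M-|j-\tfrac n2|+O(\eps n).
\end{equation}

\emph{A cancellation is necessary.} For the types just retained, on $\mathcal E$ we have
\begin{equation}\label{e.cancel}
|u|\ge e^{M-O(\eps n)},\qquad|u_2|\le e^{M-3\delta n}.
\end{equation}
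Indeed, $M-\max(0,h_n)\ge n/3$ by \eqref{e.profile}. The first inequality then follows from \eqref{e.tight} and Lemma~\ref{l.geom}(a). If the second failed, Lemma~\ref{l.geom}(b) with $\theta=n/3$ would give $T\le\frac{3n}2-\frac n6+O(\delta n)$. For small $\delta$ this contradicts \eqref{e.tight}.

\emph{The cancellation is unlikely.} Consider the window $|j-\frac n2|\le\delta n$. Suppose first that the type has the symbol $\nu$ at some time $j$ in the window. With all other coordinates of all steps fixed, $u_2$ is an affine function of $u_2(X_j)$. Its slope is at least $e^{M-2\delta n-O(\eps n)}$, by \eqref{e.u} and \eqref{e.profile}. Since $\nu$ has a bounded density and compact support, \eqref{e.cancel} has probability at most $e^{-\delta n+O(\eps n)}$ given the type.

Otherwise $B_{j-1}$ equals a single matrix $B$ throughout the window, and
\[
|u-BR_\xi u^*|\le e^{M-\delta n+O(\eps n)}.
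\]
Here $u^*=\sum\pm e^{h_{j-1}}\mathbf e_i$, summed over the symbols $\tau_i^{\pm1}$ in the window, depends only on the type. The matrix $B$ is upper triangular and $\|B^{\pm1}\|\le e^{O(\eps n)}$. So \eqref{e.cancel} implies
\begin{equation}\label{e.bad}
u^*\ne0,\qquad|(R_\xi u^*)_2|\le e^{-\delta n/2}|u^*|.
\end{equation}

Let $F_n$ be the set of $\xi$ satisfying \eqref{e.bad} for some critical type. It is closed, and its Lebesgue measure is $O(e^{\delta n/10-\delta n/2})$. Each intersection $\bigcap_{n\ge m}F_n$ is therefore nowhere dense, and a generic $\xi$ lies outside $F_n$ for infinitely many $n$. For such large $n$,
\[
\p(\mathcal E)\le e^{-(c+1)n}+e^{\delta n/10}\,e^{-cn+\eps n}\,e^{-\delta n+O(\eps n)}\le e^{-(c+\delta/2)n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.fail}]
Choose $\xi$ satisfying both propositions, and suppose that $\frac1nd(e,S_n)$ satisfies an LDP with rate function $J$. Proposition~\ref{p.liouville}, the upper bound on small closed intervals about $r_*$, and lower semicontinuity give $J(r_*)\le c$. The lower bound on $(r,\infty)$ then gives $\liminf\frac1n\log\p(d(e,S_n)>rn)\ge-c$. This contradicts Proposition~\ref{p.dioph}.
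\end{proof}

\appendix

\section{Existence of triangular models}\label{a.model}

We prove Proposition~\ref{p.model}. The reductions are those of \cite{Cornulier,CT,CKLNO}, and the point is to keep track of \eqref{e.model}. Definition~\ref{d.model} makes sense for any compactly generated Lie group with a word metric. Three operations clearly preserve it.
\begin{itemize}
\item A model of a closed cocompact subgroup of $G$ is a model of $G$.
\item A model of $G/W$, with $W$ compact and normal, lifts to $G$ through a Borel section.
\item A model $H$ of $G$ gives the model $H\times\R^k$ of $G\times\Z^k$, by taking integer parts.
\end{itemize}

\emph{Reduction to solvable groups.} Let $R$ be the radical of $G$, let $S=G/R$, and let $AN\subset S$ be an Iwasawa subgroup. Then $AN\times Z(S)$ is closed and cocompact in $S$, and $Z(S)$ is finitely generated. A Levi subgroup $S'$ of $G$ covers $S$, so $Z(S')$ maps onto $Z(S)$. The connected semisimple linear group $\mathrm{Ad}_G(S')$ has finite center, so $Z(S')\cap Z(G)$ has finite index in $Z(S')$.

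Hence some subgroup $\Z^k\subset Z(G)$ maps isomorphically onto a finite index subgroup of $Z(S)$. Let $G_1$ be the preimage of $AN$ in $G$. It is connected and solvable, and $G_1\times\Z^k$ is a closed cocompact subgroup of $G$. So we may assume that $G$ is connected and solvable.

\emph{Reduction to simply connected groups.} The maximal compact subgroup of the nilradical is normal in $G$. After dividing by it, the nilradical is simply connected. The quotient by the nilradical is a product $\R^p\times\mathbb T^q$, and the preimage of $\R^p$ is closed, cocompact and simply connected. So we may also assume that $G$ is simply connected.

\emph{The real shadow.} Let $\fc$ be a Cartan subalgebra of $\fg$, and let $\fg_{\mathbb C}=\bigoplus\fg_\alpha$ be its generalized weight decomposition. We have $\fg=\fc+[\fg,\fg]$, and by Lie's theorem each $\alpha$ extends to a linear form on $\fg$ vanishing on $[\fg,\fg]$. Let $\theta(X)$ act on $\fg_\alpha$ as multiplication by $i\operatorname{Im}\alpha(X)$. These are commuting real derivations, which vanish on $\fc$ and have image in $[\fg,\fg]$.

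The map $\theta$ integrates to a homomorphism $\tau:G\to\operatorname{Aut}(G)$. The closure $T$ of its image is a compact torus, and $\tau(k(x))=\tau(x)$ for $k\in T$. Therefore
\[
x*y:=x\cdot\tau(x)^{-1}(y)
\]
is a group law. Let $H=(G,*)$. The torus $T$ acts on $H$ by automorphisms, and the bracket of $H$ is
\[
[X,Y]_*=[X,Y]-\theta(X)Y+\theta(Y)X.
\]
The space $[\fg,\fg]$ is a nilpotent ideal of $\fh$ containing $[\fh,\fh]_*$. For $X\in\fc$ we have $\ad_*X=\ad X-\theta(X)$, with eigenvalues $\operatorname{Re}\alpha(X)$. Thus $H$ is triangular, and
\[
\fd:=\fg\cap\bigoplus_{\operatorname{Re}\alpha=0}\fg_\alpha
\]
is the generalized kernel of a regular element of $\fh$. It is a $T$-invariant Cartan subalgebra of $\fh$ containing $\fc$.

A $T$-invariant inner product on $\fg$ defines a Riemannian metric that is left-invariant for both group laws. So the identity map $\varphi:H\to G$ is an isometry. For $v\in\fd$,
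\[
\varphi(x)^{-1}\varphi(x*\exp_*tv)=\exp_*(t\,\tau(x)^{-1}v).
\]
The map $\tau$ is also a homomorphism on $H$, with differential $\theta$. Since $\theta(\fc)=\theta(\fg)$, we have $\tau(D)=\tau(G)$.

Let $\eps>0$. The vectors $\tau(x)^{-1}v$ form a bounded subset of $\fd$. By \eqref{e.N1} there is a finite set $F\subset D$ such that, for large $t$, every $\exp_*(t\,\tau(x)^{-1}v)$ is within $\eps t$ of $\exp_*(t\,\tau(c)^{-1}v)$ for some $c\in F$. Finally,
\[
c\cdot\exp_*(t\,\tau(c)^{-1}v)=c*\exp_*tv,
\]
which is within $o(t)$ of $\exp_*tv$ by \eqref{e.N2}. This proves \eqref{e.model}. \qed

\section{Volumes of definable families}\label{a.vol}

We prove Lemma~\ref{l.vol} from two basic properties of o-minimal structures \cite[Chapter 3]{vdD}. First, a definable function of one variable is eventually monotone. Second, the members of a definable family of subsets of $\R$ are unions of a bounded number of points and intervals. In particular, the length of a bounded member is a definable function of the parameter.

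Put $f_m(t,\cdot)=1_{A_t}$, and for $j=m,\dots,1$ and $x\in\R^{j-1}$ put
\[
f_{j-1}(t,x):=\sup_{s>0}\ s\cdot\Leb\{y\in\R:f_j(t,x,y)>s\}.
\]
For large $t$ these functions are definable, are supported in the cubes $[-e^{ct},e^{ct}]^j$, and are bounded by $e^{c't}$ for some $c'>0$. Let $K\ge1$, and split the integral $\int f_j\,dy=\int_0^{e^{c't}}\Leb\{f_j>s\}\,ds$ at $s=e^{-Kt}$. We obtain
\[
f_{j-1}\le\int f_j\,dy\le2e^{(c-K)t}+(c'+K)\,t\,f_{j-1}.
\]
Integrating one variable at a time gives, with $c''$ independent of $K$,
\[
f_0(t)\le\Leb(A_t)\le((c'+K)t)^m\left(f_0(t)+e^{(c''-K)t}\right).
\]
Either $f_0$ vanishes for large $t$, or $\frac1t\log f_0(t)$ is definable for large $t$ and hence has a limit in $[-\infty,c']$. Since $K$ is arbitrary, $\frac1t\log\Leb(A_t)$ tends to $-\infty$ in the first case and to the same limit in the second. \qed

\end{document}
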